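\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\setlist{topsep=3pt,itemsep=2pt,parsep=0pt}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{procedure}[1]{%
  \par\medskip\noindent\hrule\vskip 2pt\noindent\textbf{#1}%
  \par\nobreak\vskip 2pt\begingroup\setlength{\parskip}{2pt}%
}{%
  \par\endgroup\vskip 2pt\hrule\par\medskip
}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vertx}{vert}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
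\newcommand{\Round}{\textnormal{\scshape Round}}
\newcommand{\Walk}{\textnormal{\scshape Walk}}
\newcommand{\Rare}{\textnormal{\scshape Rare}}
\newcommand{\Resample}{\textnormal{\scshape Resample}}

\title{\bf Combinatorial Bernoulli Factories\\from a Single Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Paes Leme and Niazadeh that every affine slice $P$ of the
cube $[0,1]^d$ has an efficient Bernoulli factory: from coins with unknown biases $x\in P$, one can
sample a vertex of $P$ with mean exactly $x$ in expected time polynomial in the size of $P$ and in
$1/\delta$, where $\delta=\min_i\{x_i,1-x_i\}$ is also unknown. Our factory is a random walk inside
$P$. Its exactness follows from a telescoping sum and its running time from one potential function.
The bound improves as well: up to logarithmic factors the walk uses $d^{2}/\delta^{2}$ flips in place
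of $d^{7/2}/\delta^{3}$, and for bipartite perfect matchings $n^{4}/\delta^{2}$ in place of
$n^{8}/\delta^{2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{Bernoulli factory} is an algorithm that flips coins of unknown bias and produces a sample
whose law is a prescribed function of those biases, with no error at all
\cite{vonNeumann1951,KeaneOBrien1994}. In the combinatorial version of the problem, due to Niazadeh,
Paes Leme, and Schneider \cite{NPS2023}, the biases $x_1,\dots,x_d$ are the coordinates of a point of
a known polytope $P\subseteq[0,1]^d$, and the sample must be a vertex $V$ of $P$ with
\[
   \E[V]=x .
\]
They proved that the polytopes for which this can be done are the \emph{affine slices} of the cube,
those of the form $P=\{z\in[0,1]^d:Wz=b\}$. The standard example is the Birkhoff polytope, where the
task is to sample a perfect matching of $K_{n,n}$ with given edge marginals. On that example their
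factory can take exponentially many flips.

Paes Leme and Niazadeh \cite{PLN2026} recently found a factory that is efficient on every affine
slice. It is told nothing about $x$, and its expected number of flips is
\begin{equation}\label{eq:old}
   O\!\left(\frac{d^{7/2}}{r\,\delta^{2}}\log\frac{d}{r\delta}\right),
   \qquad \delta=\min_i\{x_i,1-x_i\},
\end{equation}
where $r\in[\delta,\frac12]$ is the largest value of $\min_i\{z_i,1-z_i\}$ over $z\in P$. The
construction has several layers. A multiscale pilot guesses $\delta$, and a batch of flips sized by
the guess is projected onto the affine hull of $P$. The bias caused by infeasible batches is then
cancelled by a lottery over $2d$ fixed points. That lottery is driven by a factory for the ratio of
two unknown means, which is built in turn from a linear factory $p\mapsto 2p$.

In this paper we replace these layers with one random walk that never leaves $P$. There is then no
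infeasible estimate, and no bias to cancel.

\subsection{Our results}\label{sec:results}

\paragraph{Universal factories on affine slices.} For every rational affine slice $P$, we give an
algorithm that receives only $P$ and, for every $x\in P\cap(0,1)^d$, outputs a vertex of mean exactly
$x$ in expected polynomial time. Its number $T$ of input-coin flips satisfies
\[
   \E[T]=O\!\left(\frac{d^{2}\log(2d)}{\delta^{2}}\log\frac d\delta\right)
\]
(Theorem~\ref{thm:universal}). This is smaller than \eqref{eq:old} by a factor of order at least
$d^{3/2}/(r\log(2d))$, so it implies the main theorem of \cite{PLN2026}. The proof needs no
concentration inequality and no scalar factory from the literature. The only outside results are
polynomial-time algorithms for rational linear algebra, linear programming, and the decomposition of
a known point into vertices, all of which \cite{PLN2026} also uses.

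\paragraph{Interior exact rounding.} A second theorem of \cite{PLN2026} covers arbitrary polytopes
when the algorithm is given a lower bound on the distance from $x$ to the boundary. Our main proof
does not pass through it. We include a short proof of this theorem too, which stays close to the
original but drops the lottery and saves a factor of $d$ (Theorem~\ref{thm:interior}).

\subsection{Related work}

\paragraph{Combinatorial factories.} The closest work is \cite{PLN2026}, and several of its ideas
survive here. We use its reference point $u$, its final vertex decomposition, and its device of
moving a point away from $u$ to make room for an atom at $u$. Our coin of unknown bias roughly
$\delta$ plays the role of its random reserve. Factories that also terminate on the boundary of the
cube are studied in \cite{Multi2023}; neither \cite{PLN2026} nor this paper addresses that case.

\paragraph{Scalar factories.} Huber's linear factory \cite{Huber2016} is also a random walk analyzed
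by a martingale argument, and Morina et al.\ \cite{Morina2022} obtain factories from stationary laws
of Markov chains. Our auxiliary coin combines Haldane's inverse sampling identity
\cite{Haldane1945} with random truncation of the kind used by Mendo \cite{Mendo2019}.

\paragraph{Regeneration and interior-point walks.} Returning the state that a chain occupies just
before it regenerates is a known method of perfect simulation \cite{MurdochGreen1998,LDL2014}. Our
main step is a Robbins--Monro update \cite{RobbinsMonro1951}, projected in a rounded version of
Dikin's local norm \cite{Dikin1967}; Kannan and Narayanan \cite{KannanNarayanan2009} used this norm
for random walks in polytopes. The termination proof is a Foster--Lyapunov drift argument
\cite{MeynTweedie2009}. Our contribution is a walk in which these tools fit together to give the
exact mean.

\subsection{Organization}

Section~\ref{sec:prelim} describes the model. Section~\ref{sec:universal} presents the walk and
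contains the whole proof of the main theorem. Section~\ref{sec:interior}, which is independent of it,
treats general polytopes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Input model.} Coin $i$ has bias $x_i$, and all flips are independent. A \emph{round} flips
every coin once and gives a vector $X\in\{0,1\}^d$ with $\E X=x$. The algorithm may also flip coins
of known rational bias. These are simulated from fair bits in expected polynomial time and are not
counted in $T$.

\paragraph{Rounding a known point.} If $P$ is given by rational linear constraints, a rational point
$y\in P$ can be written as a convex combination of vertices of $P$ in polynomial time
\cite[Thm.~6.5.11]{GLS1988}. Let $\Round(y)$ be a vertex drawn according to this combination, so that
$\E[\Round(y)]=y$. Our task is therefore to generate a random rational point of $P$ with mean $x$.

\paragraph{Affine slices.} Let $P=\{z\in[0,1]^d:Wz=b\}$ with $W,b$ rational, and let
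$x\in P\cap(0,1)^d$. (Once constant coordinates are deleted, as in \cite{PLN2026}, this is the
relative interior of $P$.) To treat heads and tails alike, append the coordinates $z_{d+i}=1-z_i$,
and extend each round in the same way. This preserves vertices and means and only doubles the
dimension. Reusing the names $d,W,b$, we may thus assume in Section~\ref{sec:universal} that
\[
   P=\{z\in\R^d_{\ge0}:Wz=b\}\subseteq[0,1]^d,\qquad d\ge2,\qquad \delta=\min_i x_i>0 .
\]
A round costs at most $d$ flips. We compute by linear programming a rational point $u\in P$ that
maximizes $\min_i u_i$. Since $x$ is a candidate, $u_i\ge\delta$ for all $i$.

\section{Universal factories on affine slices}\label{sec:universal}

\subsection{The idea}

The walk starts at $u$. At a point $y$ it has a step size $w=w(y)$, and it makes one of two moves.

\paragraph{Pulling.} A \emph{pull} uses one round to move by $w(x-y)$ in expectation. Suppose that
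all other moves have mean zero, and that the walk ends where it began. Then its expected
displacements must cancel, which says that
\[
   \E\sum_t w_t\,(x-y_t)=0 .
\]
So we obtain the mean $x$ if we can select one of the visited points $y_t$ with weights $w_t$.

\paragraph{Splitting.} A \emph{split} writes $y=wu+(1-w)y'$. With probability $w$ it jumps to $u$ and
ends the walk, and otherwise it moves to $y'$. This move has mean zero and closes the loop. Moreover,
it closes the loop from $y$ with probability proportional to $w$, so the last point before the jump
is selected with exactly the right weights.

\paragraph{Choosing between them.} The argument works if every step is a split with the same
probability $a$, and the walk ends in finite expected time. The algorithm never needs the value of
$a$. A split can lower a coordinate by about $w$, whereas a pull raises a coordinate near zero by at
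least about $w\delta$ on average. We therefore keep the walk away from the boundary by choosing
splits with a coin whose bias $a$ is somewhat below $\delta$.

\subsection{The algorithm}

For $y\in P$ with positive coordinates, define
\[
   k_i=\lceil 1/y_i\rceil,\qquad
   w=\frac1{16\sum_i k_i},\qquad
   \|v\|_y^2=\sum_i k_i^2v_i^2 ,
\]
and let $\Pi_y$ be the projection onto $\ker W$ that is orthogonal for the norm $\|\cdot\|_y$. The
weights protect the small coordinates of $y$ from noise in the large ones. The ceilings serve only
to keep the numbers short.

\begin{procedure}{$\Walk$}
The coin $\Rare$ is flipped as follows. With probability $\frac78$ return tails at once. Otherwise,
for $m=1,2,\dots$, draw a round. If every coordinate has now been $1$ in at least two of these $m$
rounds, return heads. If not, return tails with probability $\frac1{m+1}$, and otherwise continue.

The walk sets $y=u$ and repeats the following step, always with fresh randomness. Flip $\Rare$.
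\begin{itemize}[leftmargin=2em]
\item \emph{(Pull.)} On tails, draw a round $X$ and set $y\leftarrow y+w\,\Pi_y(X-y)$.
\item \emph{(Split.)} On heads, with probability $w$ stop and return $\Round(y)$. Otherwise set
  $y\leftarrow (y-wu)/(1-w)$.
\end{itemize}
\end{procedure}

\begin{theorem}[Universal factories on affine slices]\label{thm:universal}
Let $P=\{z\in[0,1]^d:Wz=b\}$ be a rational affine slice. For every $x\in P\cap(0,1)^d$, $\Walk$ stops
with probability one and returns $V\in\vertx(P)$ with $\E V=x$. It calls $\Round$ once, needs no
membership oracle, and flips the input coins
\[
   \E[T]=O\!\left(\frac{d^{2}\log(2d)}{\delta^{2}}\log\frac d\delta\right)
\]
times in expectation, where $\delta=\min_i\{x_i,1-x_i\}$. Its expected number of bit operations is
polynomial in $d$, $1/\delta$, and the encoding length of $(W,b)$.
\end{theorem}

\begin{corollary}[Perfect matchings]\label{cor:matching}
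Let $n\ge2$. Given coins for the entries of an unknown $n\times n$ doubly stochastic matrix $x$ with
smallest entry $\delta>0$, $\Walk$ returns a permutation matrix of mean $x$. In expectation it uses
$O(n^{4}\delta^{-2}\log n\log(n/\delta))$ flips and time polynomial in $n$ and $1/\delta$.
\end{corollary}

\begin{proof}
Apply the theorem to the Birkhoff polytope, with $d=n^2$. Each $1-x_{ij}$ is a sum of other entries
of row $i$, so it is at least $\delta$.
\end{proof}

\subsection{The rare coin}

\begin{lemma}[The rare coin]\label{lem:rare}
The bias $a$ of $\Rare$ satisfies $a\le\delta/8$ and $a=\Omega(\delta/\log d)$. One flip takes
$O(\log(d/\delta))$ rounds and time polynomial in $d$ and $1/\delta$, in expectation.
\end{lemma}

\begin{proof}
In an infinite sequence of rounds, let $N_i$ be the time of the second $1$ in coordinate $i$, and let
$N=\max_iN_i$. Given the sequence, $\Rare$ reaches round $m\le N$ with probability
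$\frac18\prod_{j<m}\frac j{j+1}=\frac1{8m}$. Hence $a=\frac18\E[1/N]$. For a coordinate with
$x_i=\delta$,
\[
   \E\frac1N\ \le\ \E\frac1{N_i-1}
   \ =\ \sum_{m\ge2}\frac{(m-1)\,\delta^2(1-\delta)^{m-2}}{m-1}\ =\ \delta .
\]
If $N>2j$, then some coordinate is $0$ throughout the first $j$ rounds or throughout the next $j$.
So $\E N\le2\sum_{j\ge0}\min\{1,2d(1-\delta)^j\}=O(\delta^{-1}\log d)$. By Jensen's inequality,
$a\ge1/(8\E N)$, and the expected number of rounds is $\E\sum_{m\le N}\frac1{8m}\le1+\ln\E N$.
Finally, round $m$ takes expected time polynomial in $d$ and $\log m$ and is reached with probability
at most $1/m$, so the expected time is at most $\E N$ times a polynomial in $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

We track the barrier $H(y)=\sum_i1/y_i$. The first lemma bounds its change in one move, and the
second deduces that the walk stops quickly.

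\begin{lemma}[One move]\label{lem:move}
Let $y\in P$ have positive coordinates, and write $H=H(y)$ and $Q=\sum_ix_i/y_i^2$. A pull, or a
split that does not stop, leads to a point $y'\in P$ with $y'_i\ge y_i/2$ for all $i$. Moreover,
\begin{align}
   \E y'&=y+w(x-y), & \E H(y')&\le H-\tfrac12wQ+\tfrac32wH &&\text{for a pull,}\label{eq:pull}\\
        &           & H(y')&\le H+2wQ/\delta &&\text{for a split.}\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
Since $1/y_i\le k_i\le2/y_i$, we have
\begin{equation}\label{eq:w}
   \tfrac1{32}\le wH\le\tfrac1{16},\qquad\text{and in particular } w\le y_i/16\text{ for all }i.
\end{equation}
Both moves preserve the equation $Wy=b$, so $y'\in P$ will follow from $y'_i\ge y_i/2$.

\emph{Pull.} Let $\Delta=w\,\Pi_y(X-y)$. The linear map $\Pi_y$ fixes $x-y\in\ker W$, so
$\E\Delta=w(x-y)$. An orthogonal projection does not increase the norm, and $|X_i-y_i|\le1$, so
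\[
   |\Delta_i|/y_i\ \le\ \|\Delta\|_y\ \le\ w\|X-y\|_y\ \le\ w\textstyle\sum_jk_j\ =\ \tfrac1{16}.
\]
Thus $y'_i\ge y_i/2$, and $1/y'_i\le2H$. It follows that
\[
   \frac1{y'_i}=\frac1{y_i}-\frac{\Delta_i}{y_i^2}+\frac{\Delta_i^2}{y_i^2\,y'_i}
   \ \le\ \frac1{y_i}-\frac{\Delta_i}{y_i^2}+2Hk_i^2\Delta_i^2 .
\]
Summing over $i$ and taking expectations gives $\E H(y')\le H-w(Q-H)+2H\E\|\Delta\|_y^2$. Since
$\E(X_i-y_i)^2\le\E|X_i-y_i|\le x_i+y_i$,
\[
   2H\E\|\Delta\|_y^2\ \le\ 2Hw^2\sum_i\frac{4(x_i+y_i)}{y_i^2}
   \ =\ 8Hw^2(Q+H)\ \le\ \tfrac12w(Q+H),
\]
where the last step is \eqref{eq:w}. This proves \eqref{eq:pull}.

\emph{Split.} By \eqref{eq:w}, $y'_i\ge y_i-w\ge y_i/2$. Hence
$1/y'_i-1/y_i\le2w/y_i^2\le2wx_i/(\delta y_i^2)$, and summing over $i$ gives \eqref{eq:split}.
\end{proof}

Number the steps $t=0,1,\dots$, and let $\tau\le\infty$ be the number of steps taken. Let $\F_t$ be
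the history before step $t$; it determines whether $t<\tau$. For $t<\tau$, let $y_t$ be the position
at the start of step $t$ and $w_t$ its step size.

\begin{lemma}[Termination]\label{lem:stop}
For all $t\ge0$, $\ \Prb[\tau>t]\le2(1-\gamma)^t$, where $\gamma=a\delta/(1024\,d)$.
\end{lemma}

\begin{proof}
Put $\theta=\delta/(8d)$ and $B=8/(a\theta)$. Define the potential $\Phi_t=H(y_t)+B$ for $t<\tau$,
and $\Phi_t=0$ for $t\ge\tau$. Fix a history with $t<\tau$, and let $w,H,Q$ refer to $y_t$. The walk
stops in this step with probability $aw$, and then the potential loses the term $B$. By
Lemma~\ref{lem:move} and $a\le\delta/8\le1/8$,
\begin{align*}
   \E[\Phi_{t+1}\mid\F_t]-\Phi_t
   &\ \le\ (1-a)\bigl(-\tfrac12wQ+\tfrac32wH\bigr)+2awQ/\delta-awB\\
   &\ \le\ -w\bigl(Q/8-2H+aB\bigr).
\end{align*}
By Cauchy--Schwarz, $Q\ge\delta H^2/d=8\theta H^2$. Using $(\theta H-4)^2\ge0$ in the second step,
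\[
   Q/8-2H+aB\ \ge\ \theta H^2-2H+8/\theta\ \ge\ H\bigl(\theta H/2+2\bigr)
   \ \ge\ \frac{a\theta}4\,H\,(H+B).
\]
Since $wH\ge\frac1{32}$ and $\gamma=a\theta/128$, we get $\E[\Phi_{t+1}\mid\F_t]\le(1-\gamma)\Phi_t$.
Finally $H(u)\le d/\delta\le B$, so $B\,\Prb[\tau>t]\le\E\Phi_t\le2B(1-\gamma)^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{Cost and termination.} By Lemmas~\ref{lem:rare} and~\ref{lem:stop},
$\E\tau\le2/\gamma=O(d\,\delta^{-2}\log d)$. Whatever the history, a step uses $O(\log(d/\delta))$
rounds in expectation, and a round uses at most $d$ flips. This gives the bound on $\E[T]$. The walk
stays in $P$ by Lemma~\ref{lem:move}, so its output $V=\Round(y_{\tau-1})$ is a vertex.

\emph{Exactness.} Set $y_\tau=u$. With this convention a split has mean displacement zero, so
\eqref{eq:pull} gives
\[
   \E[y_{t+1}-y_t\mid\F_t]=(1-a)\,w_t(x-y_t)\qquad\text{on }\{t<\tau\}.
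\]
The displacements sum to $y_\tau-y_0=0$. They are bounded and $\E\tau<\infty$, so we may take
expectations term by term. As $a<1$, we obtain $\E\sum_{t<\tau}w_t(x-y_t)=0$. Given $\F_t$ and
$t<\tau$, step $t$ is the last one with probability $aw_t$. Therefore
\[
   x-\E V\ =\ \E[x-y_{\tau-1}]\ =\ a\,\E\sum_{t<\tau}w_t(x-y_t)\ =\ 0 .
\]

\emph{Bit complexity.} Here ``polynomial'' means polynomial in $t$, $d$, $1/\delta$, and the encoding
length of $(W,b)$. By Lemma~\ref{lem:move}, every coordinate of $y_t$ is at least $2^{-t}\delta$, so
the integers $k_i$ of step $t$ have $O(t+\log(1/\delta))$ bits. The step applies to $y_t$ an affine
map that is computed from $k$, $X$, $W$, and $u$ by rational linear algebra, so the coefficients of
this map have a common denominator of polynomial length. The product of these denominators over the
earlier steps, times a denominator for $u$, is a denominator for $y_t\in[0,1]^d$. Hence $y_t$ has
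polynomial length, and step $t$ takes polynomial expected time, including $\Rare$ and a possible call
to $\Round$. Summing over $t$ against $\Prb[\tau>t]\le2(1-\gamma)^t$ gives a bound polynomial in
$1/\gamma$ and the other parameters.
\end{proof}

\begin{remark}[Correlated coins]
The proof uses only that the rounds are independent copies of a vector in $\{0,1\}^d$ with mean $x$.
The coordinates within a round may be correlated arbitrarily.
\end{remark}

\section{Interior exact rounding}\label{sec:interior}

Now let $P\subseteq[0,1]^d$ be any rational polytope, given by its affine hull $\aff(P)$, a
membership oracle, and an oracle for $\Round$. Write $z\in\Int_\rho(P)$ if $z\in P$ and $P$ contains
all points of $\aff(P)$ within Euclidean distance $\rho$ of $z$. We are given rationals
$r,\rho\in(0,1]$ and a rational point $u\in\Int_r(P)$, and we are promised that $x\in\Int_\rho(P)$.

In this section we follow \cite{PLN2026} in using one black box, Huber's linear factory
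\cite[Thm.~1]{Huber2016}: given $C>1$, $\varepsilon\in(0,1)$, and a $p$-coin with
$Cp\le1-\varepsilon$, it flips a $Cp$-coin using at most $9.5\,C/\varepsilon$ flips of the $p$-coin
in expectation. The batch and the main branch below are also those of \cite{PLN2026}. The difference
is in the correction, where we simply sample a failed batch. Put
\[
   s=\lceil\sqrt d\,\rceil,\qquad \alpha=\frac\rho{4s},\qquad \beta=\frac s{r\alpha},\qquad
   m=\lceil\alpha^{-2}\rceil\,\lceil\log_2(4d\beta)\rceil .
\]
A \emph{batch} computes the average $Z$ of $m$ rounds, its Euclidean projection $Y$ onto $\aff(P)$,
and the point $Y'=u+(Y-u)/(1-\alpha)$. It \emph{fails} if $Y'\notin P$. Let $p$ be the probability of
failure.

\begin{procedure}{$\Resample$}
\begin{enumerate}[leftmargin=2em]
\item \emph{(Main branch.)} With probability $1-\alpha$, run a batch. Set $z=u$ if it fails and
  $z=Y'$ if not.
\item \emph{(Correction.)} With the remaining probability $\alpha$, flip a $\beta p$-coin using the
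  linear factory, with batch failures as the $p$-coin. On tails set $z=u$. On heads run fresh batches
  until one fails, and set $z=u+(r/s)(Y-u)$ for that batch.
\item Return $\Round(z)$.
\end{enumerate}
\end{procedure}

\begin{theorem}[Interior exact rounding]\label{thm:interior}
$\Resample$ stops with probability one and returns $V\in\vertx(P)$ with $\E V=x$. It calls $\Round$
once, and in expectation it uses $O(\sqrt d/r)$ membership tests and
$O\bigl(d^{5/2}r^{-1}\rho^{-2}\log\frac{2d}{r\rho}\bigr)$ input-coin flips. Besides the oracles and at
most one run of the linear factory, it takes expected time polynomial in $d$, $1/r$, $1/\rho$, and
the encoding length of its input.
\end{theorem}

\begin{proof}
\emph{The promise.} Projection onto $\aff(P)$ is affine, fixes $x$ and $u$, and does not increase
distances. So $\E Y=x$ and $\|Y-u\|_2\le s$, and in particular $z\in P$ in both branches. If
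$\|Z-x\|_\infty\le\alpha$, then
\[
   \|Y'-x\|_2=\frac{\|(Y-x)+\alpha(x-u)\|_2}{1-\alpha}\le\frac{2\alpha s}{1-\alpha}\le\rho ,
\]
and the batch does not fail. Hoeffding's inequality \cite{Hoeffding1963} now gives
$p\le2de^{-2m\alpha^2}\le1/(2\beta)$, so the linear factory applies with $\varepsilon=\frac12$.

\emph{Exactness.} The main branch contributes $\E[(Y-u)\one\{Y'\in P\}]$ to $\E[z-u]$. Since
$\alpha\beta r/s=1$, the correction contributes
$p\,\E[Y-u\mid Y'\notin P]=\E[(Y-u)\one\{Y'\notin P\}]$, which is zero if $p=0$. The total is
$\E[Y-u]=x-u$.

\emph{Cost.} In expectation the linear factory uses at most $19\beta$ batches. The search for a
failure is started with probability $\beta p$ and then takes $1/p$ batches in expectation. The
expected number of batches is thus at most $1+20\alpha\beta=1+20s/r$. Each batch uses $dm$ flips, one
membership test, and polynomial time.
\end{proof}

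\section*{AI Disclosure}

The proofs and the text of this paper were produced by Claude, an AI model. The proofs have not been
machine-checked.

\end{document}
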